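\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mL}{\mathbb L}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bba}{{\boldsymbol a}}
\newcommand{\bC}{\mathbf C_{\boldsymbol a}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathrm{div}_v}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
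\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for kinetic SDEs]{Kinetic SDEs with critical and supercritical distributional drifts: sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic SDE
$$\dif X_t=V_t\,\dif t,\qquad \dif V_t=b(t,X_t,V_t)\,\dif t+\sqrt2\,\dif W_t$$
in $\mR^{2d}$, $d\ge2$, where $b$ lies in the weighted anisotropic H\"older space $\mL^q_T\bC^\alpha(\rho_\kappa)$, $\alpha<0$, and $\dv b$ is bounded. Chen, Hao and Zhang proved weak well-posedness for $2/q<1+\alpha$ and $\kappa<1+\alpha$. We find the exact range of exponents. Weak solutions exist for all such drifts and all starting points if and only if
$$\alpha>-1,\qquad 1/q<1+2\alpha/3,\qquad \kappa\le 1+\alpha/3.$$
Within this range, uniqueness in law among solutions with a Krylov estimate holds for all drifts and starting points if and only if $2/q\le1+\alpha$. We also show that uniqueness fails if no Krylov estimate is required.
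\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $T>0$. A particle subject to a force $b$ and to white noise is described by $Z=(X,V)$, where
\begin{equation}\label{sde}
\dif X_t=V_t\,\dif t,\qquad \dif V_t=b(t,Z_t)\,\dif t+\sqrt2\,\dif W_t,\qquad Z_0=z_0=(x_0,v_0)\in\mR^{2d}.
\end{equation}
We are interested in forces that are only distributions in $z=(x,v)$, and we use the notion of solution of Chen, Hao and Zhang \cite{CHZ}. Take a probability density $\Gamma\in C_c^\infty(\mR^{2d})$ and put $\Gamma_n(x,v):=n^{4d}\Gamma(nx,n^3v)$. For a function $f$ and a process $Z$, write
$$A^f_t:=\int_0^tf(s,Z_s)\,\dif s.$$

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{sde} consists of a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\bP)$, a $d$-dimensional $\mathscr F_t$-Brownian motion $W$ and a continuous adapted process $Z=(X,V)$ such that, for each $t\in[0,T]$,
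$$X_t=x_0+\int_0^tV_s\,\dif s,\qquad V_t=v_0+\lim_{n\to\infty}A_t^{b*\Gamma_n}+\sqrt2\,W_t,$$
with the limit in $L^2(\Omega)$.
\end{definition}

The question raised in \cite{CHZ} is how far the assumptions on $b$ can be relaxed. We answer it in the scale of spaces used there.

\subsection{Main results}

Set $\bba=(3,1)$, $|z|_\bba:=|x|^{1/3}+|v|$ and
$$\jp z:=\big((1+|x|^2)^{1/3}+1+|v|^2\big)^{1/2},\qquad \rho_\kappa(z):=\jp z^{-\kappa}.$$
The spaces $\bC^\alpha(\rho_\kappa)$ are recalled in Section \ref{sec2}. For $\alpha<0$, $q\in[1,\infty]$ and $\kappa\ge0$, our class of drifts is
$$\sB(\alpha,q,\kappa):=\big\{b\in\mL^q_T\bC^\alpha(\rho_\kappa):\ \dv b\in L^\infty([0,T]\times\mR^{2d})\big\}.$$
Let $\sC$ be the set of measurable functions of $(t,z)$ that are smooth in $z$ and bounded on $[0,T]\times\mR^{2d}$ together with each $z$-derivative. Let $\sC_R$ consist of those that vanish for $|z|\ge R$.

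\begin{definition}\label{def:kry}
Let $b\in\sB(\alpha,q,\kappa)$. A weak solution is a \emph{Krylov solution} if there are $\bar\alpha<\alpha$ and $\bar q\in[1,q)$ such that, for every $R>0$,
\begin{equation}\label{K}
\|A^f_T\|_{L^2(\Omega)}\le C_R\|f\|_{\mL^{\bar q}_T\bC^{\bar\alpha}},\qquad f\in\sC_R.
\end{equation}
\end{definition}

\begin{theorem}\label{main1}
Let $\alpha<0$, $q\in[1,\infty]$ and $\kappa\ge0$.
\begin{enumerate}
\item[(i)] SDE \eqref{sde} has a weak solution for every $b\in\sB(\alpha,q,\kappa)$ and every $z_0$ if and only if
\begin{equation}\label{E}\tag{\textbf E}
\alpha>-1,\qquad \frac1q<1+\frac{2\alpha}3,\qquad \kappa\le1+\frac\alpha3 .
\end{equation}
In that case it has a Krylov solution.
\item[(ii)] For every $b\in\sB(\alpha,q,\kappa)$ and every $z_0$ there is a Krylov solution, and it is unique in law, if and only if
\begin{equation}\label{U}\tag{\textbf U}
\alpha>-1,\qquad \frac2q\le1+\alpha,\qquad \kappa\le1+\frac\alpha3 .
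\end{equation}
\end{enumerate}
\end{theorem}

The solutions we construct obey the following bounds. We write $[\,\cdot\,]_\theta$ for the $\theta$-H\"older seminorm on $[0,T]$ and put $\Lambda_0:=\log\jp{z_0}$.

\begin{theorem}\label{main2}
Assume \eqref{E} and let $b\in\sB(\alpha,q,\kappa)$. For each $z_0$ there is a Krylov solution with the following properties. If $\bar\alpha\in(-1,\alpha]$ and a finite $\bar q\le q$ satisfy $1/\bar q<1+2\bar\alpha/3$, then there is $\theta>0$ such that for all $p\ge1$, $\nu\in\mR$ and $f\in\sC$,
\begin{align}
\big\|[A^f]_\theta\big\|_{L^p(\Omega)}&\le C\big(\sqrt p+\sqrt{\Lambda_0}\big)\|f\|_{\mL_T^{\bar q}\bC^{\bar\alpha}(\rho_{\bar\alpha/3})},\label{es1}\\
\big\|[A^f]_\theta\big\|_{L^p(\Omega)}&\le C_{p,\nu,z_0}\|f\|_{\mL_T^{\bar q}\bC^{\bar\alpha}(\rho_\nu)},\label{es2}\\
\bE\sup_{t\le T}\rho_\nu(Z_t)&\le C_\nu\,\e^{C_\nu\sqrt{\Lambda_0}}\rho_\nu(z_0).\label{es3}
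\end{align}
The constants depend on $p,\nu,z_0$ only as indicated. If $\kappa<1+\alpha/3$, then \eqref{es3} holds without the exponential factor.
\end{theorem}

As in \cite{CHZ}, uniqueness is asserted among solutions with a Krylov estimate. This restriction cannot be removed, however mild the singularity of $b$ is.

\begin{theorem}\label{main3}
For every $\alpha\in(-1,0)$ there is a time-independent $b\in\bC^\alpha$ with $\dv b=0$ for which \eqref{sde} has two weak solutions from the origin with different laws.
\end{theorem}

\begin{remark}
Condition \eqref{K} is local and contains no modulus of continuity in time. It follows from the Krylov estimate required in \cite[Theorem 1.4]{CHZ}, so the two solutions coincide whenever both theorems apply. We do not optimize $\theta$; in the subcritical range \cite{CHZ} gives a more precise time exponent. The failure of uniqueness in Theorem \ref{main1} occurs at a particular starting point. We do not address uniqueness for absolutely continuous initial laws when $2/q>1+\alpha$.
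\end{remark}

The main theorem of \cite{CHZ} assumes $2/q<1+\alpha$ and $\kappa<1+\alpha$. Our results extend it as follows.
\begin{itemize}
\item Well-posedness holds on the critical line $2/q=1+\alpha$, with no smallness assumption, and not beyond it.
\item The admissible growth rises from $\kappa<1+\alpha$ to $\kappa\le1+\alpha/3$. As $\alpha\downarrow-1$, the first bound tends to $0$ and the second to $2/3$.
\item Solutions exist from every point in the supercritical strip $\frac{1+\alpha}2<\frac1q<1+\frac{2\alpha}3$. The supercritical case was left open in \cite{CHZ}. Existence fails on the upper boundary of this strip.
\end{itemize}

\subsection{Background and motivation}

Kinetic SDEs with drifts of regularity $\alpha>-\frac12$ were treated by Issoglio, Pagliarani, Russo and Trevisani \cite{IPRT}; see Menozzi and Pagliarani \cite{MP} for heat kernel bounds. Hao, Zhang, Zhu and Zhu \cite{HZZZ} reached $\alpha>-\frac23$ for suitable Gaussian drifts by paracontrolled calculus. The closest work to ours is \cite{CHZ}, where a bound on $\dv b$ replaces the Gaussian structure and all $\alpha>-1$ are allowed.

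Two recent papers go beyond the subcritical regime for kinetic drifts that are functions. Jabir, Kinzebulatov and Yue \cite{JKY} prove existence and conditional uniqueness for drifts that are small in a critical Morrey norm. Chen and Ren \cite{CR} use De Giorgi's method for drifts with $\dv b=0$ in a supercritical range of mixed Lebesgue spaces with time exponent greater than $2$. Neither paper covers distributional drifts. For non-degenerate SDEs, divergence-free supercritical distributions were studied by Hao and Zhang \cite{HZ} and by Gr\"afner and Perkowski \cite{GP}, for initial laws with a density. Chen, Hao and Zhang \cite{CHZ2} treat a logarithmic refinement of the endpoint $\alpha=-1$ in the non-degenerate case.

The line $2/q=1+\alpha$ comes from the scaling $(t,x,v)\mapsto(\lambda^2t,\lambda^3x,\lambda v)$. The other two thresholds have a different origin, which we explain heuristically. A potential well in $x$ of width $\ell$ and force $F$ has depth $F\ell$. The noise supplies energy at a rate of order one, so the well holds the particle for a time $\tau\approx F\ell$. By accelerating the well we can change the velocity by $R\approx F\tau$. The $\mL^q_T\bC^\alpha$-norm of this force is about
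$$\tau^{1/q}F\ell^{-\alpha/3}\approx R^{1+\alpha/3}\,\tau^{1/q-1-2\alpha/3}.$$
Both exponents in \eqref{E} appear here. Section \ref{sec5} turns such wells into counterexamples.

The main task is to show that no drift does better. Proposition \ref{key} bounds a Besov norm of the density of $Z_t$ by the $L^1$-norm of its velocity gradient. It rests on a transfer of regularity in the spirit of Bouchut \cite{Bo}, with a velocity scale adapted to the size of the drift. A time-dependent splitting of the drift, related to the one we use, appears in \cite{GP}. We then control the velocity gradient by the entropy and moment argument of Nash \cite{Na}, and obtain pathwise bounds by the logarithmic transformation of Fleming \cite{Fl}. Uniqueness on the critical line combines the product estimate of \cite{HZ,CHZ} with the Hardy--Littlewood--Sobolev inequality in time.

\subsection{Structure of the paper}

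Section \ref{sec2} collects facts on anisotropic spaces. Section \ref{sec3} contains the estimates for the forward and backward Kolmogorov equations. In Section \ref{sec4} we prove Theorem \ref{main2} and the sufficiency of \eqref{E} and \eqref{U}. Section \ref{sec5} gives the counterexamples and completes the proofs of Theorems \ref{main1} and \ref{main3}.

We use the following conventions.
\begin{itemize}
\item $\beta:=-\alpha$, $\sL:=\Delta_v+v\cdot\nabla_x$, and $q'$ is the conjugate exponent of $q$.
\item $\mL^q_T\mathbb B:=L^q([0,T];\mathbb B)$, and $\|\cdot\|_p$ is the norm of $L^p(\mR^{2d})$.
\item $B_R$ is the Euclidean ball of radius $R$, and $Y^{(l)}$ is the $l$-th component of $Y$.
\item $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Weighted anisotropic spaces}

Let $\phi_0$ be a smooth even function of $\zeta=(\xi,\eta)\in\mR^{2d}$, equal to $1$ for $|\zeta|_\bba\le1$ and to $0$ for $|\zeta|_\bba\ge4/3$. For $j\ge1$ put
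$$\phi_j(\xi,\eta):=\phi_0(2^{-3j}\xi,2^{-j}\eta)-\phi_0(2^{3-3j}\xi,2^{1-j}\eta).$$
This function is supported in $\{2^{j-1}\le|\zeta|_\bba\le2^{j+1}\}$. Let $\cR_j:=\phi_j(D)$, with $\cR_j:=0$ for $j<0$, and $\widetilde\cR_j:=\sum_{|i-j|\le2}\cR_i$. Define
$$\|f\|_{\bC^s(\rho_\kappa)}:=\sup_{j\ge0}2^{js}\|\rho_\kappa\cR_jf\|_\infty,\qquad \bC^s:=\bC^s(1).$$
We use the following standard facts \cite[Section 2]{HZZZ}. First, $\|f\|_{\bC^s(\rho_\kappa)}\asymp\|\rho_\kappa f\|_{\bC^s}$. Second, Bernstein's inequality
\begin{equation}\label{bern}
\|\rho_\kappa\nabla_x^k\nabla_v^l\cR_jf\|_r\lesssim2^{j(3k+l+4d(1/p-1/r))}\|\rho_\kappa\cR_jf\|_p
\end{equation}
holds for $1\le p\le r\le\infty$. Third, for $0<\beta<\sigma<1$,
\begin{equation}\label{prod}
\|fg\|_{\bC^{-\beta}}\lesssim\|f\|_{\bC^{-\beta}}\|g\|_{\bC^\sigma}\lesssim\|f\|_{\bC^{-\beta}}\|g\|_{C^1_b}.
\end{equation}
From \eqref{bern} we get, for $\beta\in(0,1)$,
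\begin{equation}\label{osc}
\begin{split}
\|\partial_{x_i}F\|_{\bC^{-\beta}}&\lesssim\|\partial_{x_i}F\|_\infty^{1-\beta/3}\|F\|_\infty^{\beta/3},\\
\|\partial_{v_i}F\|_{\bC^{-\beta}}&\lesssim\|\partial_{v_i}F\|_\infty^{1-\beta}\|F\|_\infty^{\beta}.
\end{split}
\end{equation}

Densities will be measured in the norms
$$\|\mu\|_{(\gamma)}:=\sum_{j\ge0}2^{j\gamma}\|\rho_{\gamma/3}\cR_j\mu\|_1,\qquad\gamma\in(0,1).$$
Since $\int f\mu=\sum_j\int\widetilde\cR_jf\,\cR_j\mu$, we have
\begin{equation}\label{dual}
\Big|\int f\mu\,\dif z\Big|\lesssim\|f\|_{\bC^{-\gamma}(\rho_{-\gamma/3})}\|\mu\|_{(\gamma)}.
\end{equation}
To localize to $\jp z\approx2^{3k}$, $k\ge0$, we set
$$w_k(z):=\min\big\{2^{-3k}\jp z,\ 2^{3k}\jp z^{-1}\big\}^2,\qquad\|f\|_{w_k}:=\|w_kf\|_1.$$
Uniformly in $k$,
\begin{equation}\label{temp}
w_k(z+z')\lesssim(1+|z'|)^2w_k(z),\qquad w_k(x+sv,v)\lesssim w_k(x,v)\quad(|s|\le1).
\end{equation}
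Moreover,
\begin{equation}\label{sumw}
\sum_{k\ge0}2^{3k\sigma}w_k(z)\asymp\jp z^\sigma\qquad\text{for }|\sigma|<2.
\end{equation}
Hence, with $r_n(\mu):=\sum_{k\ge0}\|\cR_{k+n}\mu\|_{w_k}$ for $n\in\mathbb Z$,
\begin{equation}\label{rn}
r_n(\mu)\lesssim\|\mu\|_1,\qquad\|\mu\|_{(\gamma)}\asymp\sum_{n\in\mathbb Z}2^{n\gamma}r_n(\mu).
\end{equation}
In particular,
\begin{equation}\label{mono}
\|\mu\|_{(\beta)}\lesssim\|\mu\|_1+\|\mu\|_{(\gamma)},\qquad0<\beta\le\gamma<1.
\end{equation}

\subsection{The drift term and the kinetic semigroup}

Let $P_t$ be the semigroup generated by $\sL$, and put $\|u\|_*:=\sum_j2^j\|\cR_ju\|_\infty$. Estimate \eqref{drift} below is from \cite[Section 2.2]{CHZ}, and \eqref{semi} is standard. We include the short proofs.

\begin{lemma}
For $\beta\in(0,1)$ and $t\in(0,T]$,
\begin{align}
\|c\cdot\nabla_vu\|_{\bC^{-\beta}}&\lesssim\big(\|c\|_{\bC^{-\beta}}+\|\dv c\|_{\bC^{-\beta}}\big)\|u\|_*,\qquad u\in C_b^\infty,\label{drift}\\
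\|P_tf\|_*&\lesssim t^{-(1+\beta)/2}\|f\|_{\bC^{-\beta}}.\label{semi}
\end{align}
\end{lemma}

\begin{proof}
Normalize both factors on the right of \eqref{drift} to $1$, and write $c_i=\cR_ic$, $u_j=\cR_ju$. The terms $c_i\cdot\nabla_vu_j$ with $|i-j|>2$ contribute to the $k$-th block only if $\max(i,j)=k+O(1)$, and their total contribution is $O(2^{k\beta})$. For $|i-j|\le2$ write $c_i\cdot\nabla_vu_j=\dv(c_iu_j)-u_j\dv c_i$. These terms contribute at most $C2^k\sum_{i\ge k-5}2^{i(\beta-1)}\lesssim2^{k\beta}$.

Next, $P_tf(x,v)=(p_t*f)(x+tv,v)$, where $p_t(x,v)=t^{-2d}p_1(t^{-3/2}x,t^{-1/2}v)$ is Gaussian. Any Schwartz function $g$ dilated in this way satisfies $\|\cR_jg_t\|_1\lesssim1\wedge(2^j\sqrt t)^{-1}$, and so $\|g_t*f\|_\infty\lesssim t^{-\beta/2}\|f\|_{\bC^{-\beta}}$. Therefore
$$\|\nabla_x^k\nabla_v^lP_tf\|_\infty\lesssim t^{-(\beta+3k+l)/2}\|f\|_{\bC^{-\beta}}.$$
For $j\ge1$ we have $\|\cR_ju\|_\infty\lesssim2^{-2j}\|\nabla_v^2u\|_\infty+2^{-3j}\|\nabla_xu\|_\infty$. It follows that
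$$\|\cR_jP_tf\|_\infty\lesssim t^{-\beta/2}\big(1\wedge(2^j\sqrt t)^{-2}\big)\|f\|_{\bC^{-\beta}}.$$
Multiplying by $2^j$ and summing gives \eqref{semi}.
\end{proof}

\section{PDE estimates with weighted distributional norms}\label{sec3}

In this section the drift belongs to $\sC$, but the constants depend only on its distributional norms. Call $(\gamma,q)\in(0,1)\times(1,\infty)$ \emph{admissible} if $1/q<1-2\gamma/3$. In Sections \ref{sec31} and \ref{sec32} we fix an admissible pair $(\beta,q)$. Constants there depend on $d$, $T$, the exponents and an upper bound for
\begin{equation}\label{cb}
c_b:=\|b\|_{\mL^q_T\bC^{-\beta}(\rho_{1-\beta/3})}+\|\dv b\|_{L^\infty}.
\end{equation}

\subsection{Transfer of regularity}\label{sec31}

Let $I\subset[0,T]$ be a closed interval, and write
$$\cA_\tau g(t):=\frac1\tau\int_{I\cap[t-\tau,t+\tau]}g(s)\,\dif s.$$
The functions $\mu,J,S,G$ in this subsection are bounded measurable maps from $I$ to the Schwartz space. Equations are understood in time-integrated form.

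\begin{lemma}\label{transfer}
Let $j\ge1$, $\delta\in[2^{-j},1]$ and $\tau:=2^{-3j}/\delta\le|I|/2$. Suppose that on $I$
$$\partial_t\mu+v\cdot\nabla_x\mu=\dv J+S+G,$$
where $\widehat G(t,\zeta)=0$ for $|\zeta|_\bba\le2^{j+4}$. Then for $t\in I$ and $k\ge0$, with a constant depending only on $d$,
$$\|\cR_j\mu_t\|_{w_k}\lesssim\delta\|\nabla_v\mu_t\|_{w_k}+\cA_\tau\Big[\delta\|\nabla_v\mu\|_{w_k}+\frac\tau\delta\|J\|_{w_k}+\tau\|S\|_{w_k}\Big](t).$$
\end{lemma}

\begin{proof}
Use the rescaled frequencies $\xi'=2^{-3j}\xi$ and $\eta'=\delta\eta$. By \eqref{temp}, symbols that are bounded in $C_c^\infty$ as functions of $(\xi',\eta')$ give uniformly bounded operators for $\|\cdot\|_{w_k}$. The shears $\mathcal T_sf(x,v):=f(x-sv,v)$, $|s|\le1$, are also uniformly bounded.

Take $\psi\in C_c^\infty(\mR^d)$ with $\psi(0)=1$ and support in $\{|\eta'|\le2^{-8}\}$. The mean value formula gives
$$\|\cR_j(1-\psi(\delta D_v))\mu_t\|_{w_k}\lesssim\delta\|\nabla_v\mu_t\|_{w_k}.$$
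It remains to treat the symbol $m(\xi,\eta):=\phi_j(\xi,\eta)\psi(\delta\eta)$. Since $\delta\ge2^{-j}$, it is bounded in $C_c^\infty$ as a function of $(\xi',\eta')$, and $2^{-6}\le|\xi'|\le8$ on its support.

We have $m(D)\mathcal T_s=\mathcal T_sm_s(D)$ with $m_s(\xi,\eta):=m(\xi,\eta-s\xi)$. In the rescaled variables this replaces $\eta'$ by $\eta'-(s/\tau)\xi'$. Thus, for $|s|\le\tau$, the symbols $m_s$ are again bounded in $C_c^\infty$, and they are supported in $\{|\zeta|_\bba\le2^{j+4}\}$. If $t-s\in I$, Duhamel's formula gives
$$m(D)\mu_t=\mathcal T_sm_s(D)\mu_{t-s}+\int_0^s\mathcal T_rm_r(D)(\dv J+S)(t-r)\,\dif r.$$
The norm of the integral is at most $C\tau\cA_\tau[\delta^{-1}\|J\|_{w_k}+\|S\|_{w_k}](t)$.

If $\tau/2\le|s|\le\tau$, then $|\eta'|\ge2^{-8}$ on the support of $m_s$. Writing $m_s=(m_s\eta'/|\eta'|^2)\cdot\delta\eta$, we bound the first term by $C\delta\|\nabla_v\mu_{t-s}\|_{w_k}$. Finally we average over $s\in[\tau/2,\tau]$ or over $s\in[-\tau,-\tau/2]$. One of these choices keeps $t-s$ in $I$.
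\end{proof}

The next estimate is the central step of the paper. It is linear in the velocity gradient.

\begin{proposition}\label{key}
Let $\gamma>\beta$ with $(\gamma,q)$ admissible. Let $\mu_t$, $t\in I$, be probability densities satisfying
$$\partial_t\mu+v\cdot\nabla_x\mu+\dv(b\mu)=\dv J,$$
and put $g(t):=\|\nabla_v\mu_t\|_1+\|J_t\|_1$. Then, uniformly in $I$,
$$\Big(\int_I\|\mu_t\|_{(\gamma)}^{q'}\,\dif t\Big)^{1/q'}\lesssim1+\|g\|_{L^2(I)}.$$
\end{proposition}

\begin{proof}
Let $K_0\ge0$ with $\|K_0\|_{L^q(I)}\le1$, and set
$$K(t):=1+K_0(t)+\|b(t)\|_{\bC^{-\beta}(\rho_{1-\beta/3})},\qquad D:=\int_IK(t)\|\mu_t\|_{(\gamma)}\,\dif t<\infty.$$
By duality it suffices to prove $D\lesssim1+\|g\|_{L^2(I)}$.

\emph{Step 1: level sets.} Put $\lambda:=K^{1/(3-2\gamma)}$ and $m:=q(3-2\gamma)$. Then $\|\lambda\|_{L^m(I)}\lesssim1$, and admissibility says exactly that $m>3$. For $i\ge0$ let
$$E_i:=\{t\in I:2^i\le\lambda(t)<2^{i+1}\},\qquad L(t):=2i\ \text{ on }E_i.$$
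Then $|E_i|\lesssim2^{-im}$ and
\begin{equation}\label{lam}
K2^{L\gamma}\le\lambda^3,\qquad K2^{l\gamma}\asymp\lambda\,2^l\,2^{-(1-\gamma)(l-L)}\quad(l\in\mathbb Z).
\end{equation}
Expand $D$ by \eqref{rn}. Since $r_n(\mu_t)\lesssim1$, the terms with $n\le L(t)$ contribute at most $C\int_I\lambda^3\lesssim1$. The terms with $2^{2n}<2/|I|$ contribute at most $C|I|^{1-1/q-\gamma/2}\lesssim1$. Hence
\begin{equation}\label{Dsum}
D\lesssim1+\sum_{i\ge0}\ \sum_{n>2i,\ 2^{2n}\ge2/|I|}2^{-(1-\gamma)(n-2i)}D_{i,n},
\end{equation}
where $D_{i,n}:=2^{i+n}\int_{E_i}r_n(\mu_t)\,\dif t$.

\emph{Step 2: splitting the drift.} Fix an integer $M\ge6$, to be chosen later. Implicit constants do not depend on $M$. For $k\ge0$ and $n\ge1$ define, at each time in $I$,
\begin{align*}
J_{k,n}&:=J-\mu\sum_{l\le L}\cR_{k+l}b-\sum_{l>L\vee(n+M)}\cR_{k+l}b\;\widetilde\cR_{k+l}\mu,\\
S_{k,n}&:=-\dv\Big(\mu\sum_{L<l\le n+M}\cR_{k+l}b\Big).
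\end{align*}
The part of $b\mu$ left out is the sum of the products $\cR_{k+l}b\,(1-\widetilde\cR_{k+l})\mu$ over $l>L\vee(n+M)$. Each of them has spectrum in $\{|\zeta|_\bba\ge2^{k+l-2}\}$. So the equation has the form required in Lemma \ref{transfer}, with $j=k+n$ and sources $J_{k,n}$, $S_{k,n}$.

We claim that, at each time,
\begin{align}
\sum_k2^{-3k}\|J_{k,n}\|_{w_k}&\lesssim g+\lambda^3+2^{-M(\gamma-\beta)}K\|\mu\|_{(\gamma)},\label{Jb}\\
\sum_k2^{-3k}\|S_{k,n}\|_{w_k}&\lesssim1+2^{n+M}\lambda g.\label{Sb}
\end{align}
Indeed, the definition of $K$ gives
$$2^{-3k}|\cR_{k+l}b|\le K2^{l\beta}\omega_k,\qquad\omega_k(z):=(2^{-3k}\jp z)^{1-\beta/3}.$$
By \eqref{sumw},
$$\sum_kw_k\omega_k\lesssim1,\qquad\sum_k2^{-k\gamma}w_k\omega_k\lesssim\rho_{\gamma/3}.$$
The sum over $l\le L$ therefore contributes at most $CK2^{L\beta}\lesssim\lambda^3$ to \eqref{Jb}. In the high-frequency sum we use $2^{l\beta}\le2^{-M(\gamma-\beta)}2^{l\gamma}$ and put $j'=k+l$. Its contribution is at most
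$$2^{-M(\gamma-\beta)}K\sum_{j'}2^{j'\gamma}\int|\widetilde\cR_{j'}\mu|\sum_k2^{-k\gamma}w_k\omega_k\,\dif z\lesssim2^{-M(\gamma-\beta)}K\|\mu\|_{(\gamma)}.$$
This proves \eqref{Jb}. In $S_{k,n}$, the divergence of the sum of blocks of $b$ is bounded by $C\|\dv b\|_\infty$, because that sum is a difference of two low-frequency cut-offs. The term containing $\nabla_v\mu$ is present only if $n+M>L$. In that case it contributes at most $CK2^{(n+M)\beta}g\lesssim2^{n+M}\lambda g$, by \eqref{lam}. This proves \eqref{Sb}.

\emph{Step 3: choice of the velocity scale.} Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\mR$. For functions $h_k\ge0$, numbers $\tau_k>0$, a set $E\subset I$ and $r\in[1,\infty)$, the maximal theorem in $L^{r'}$ gives
\begin{equation}\label{max}
\int_E\sum_k\cA_{\tau_k}h_k\le2\int_I\mathcal M\one_E\sum_kh_k\lesssim|E|^{1-1/r}\Big\|\sum_kh_k\Big\|_{L^r(I)}.
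\end{equation}
Put $\eps:=\min\{1,(m-3)/2\}$. For $(i,n)$ as in \eqref{Dsum}, apply Lemma \ref{transfer} with $j=k+n$ and
$$\delta=2^{i(1+\eps)/2-n}\in[2^{-n},1],\qquad\tau_k=2^{-3k-2n-i(1+\eps)/2}\le|I|/2.$$
Multiply by $2^{i+n}$, sum over $k$ and integrate over $E_i$. For the three averaged terms use \eqref{max} with $1/r=\frac12$, $1$ and $\frac12+\frac1m$, respectively. By \eqref{Jb} and \eqref{Sb},
\begin{align*}
D_{i,n}\lesssim{}&2^{i(3+\eps)/2}|E_i|^{1/2}\|g\|_{L^2(I)}+2^{-i\eps}\Big(\int_I(g+\lambda^3)+2^{-M(\gamma-\beta)}D\Big)\\
&+2^{i(1-\eps)/2}\,2^M|E_i|^{1/2-1/m}\big(1+\|\lambda\|_{L^m(I)}\|g\|_{L^2(I)}\big).
\end{align*}
Since $|E_i|\lesssim2^{-im}$ and $m\ge3+2\eps$, we obtain
$$D_{i,n}\lesssim2^{-i\eps/2}\Big(2^M\big(1+\|g\|_{L^2(I)}\big)+2^{-M(\gamma-\beta)}D\Big).$$
The series in \eqref{Dsum} now converges, and
$$D\le C2^M\big(1+\|g\|_{L^2(I)}\big)+C2^{-M(\gamma-\beta)}D.$$
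For $M$ large the last term is absorbed by the left side.
\end{proof}

\subsection{Entropy bounds for the forward equation}\label{sec32}

Let $h\in\sC$ be a vector field and $\mu_0$ a non-degenerate Gaussian density. Let $\mu_t$ be the density at time $t$ of the solution of \eqref{sde} with drift $b+h$ and initial density $\mu_0$. It solves
\begin{equation}\label{FP}
\partial_t\mu+v\cdot\nabla_x\mu+\dv(b\mu)=\dv(\nabla_v\mu-h\mu).
\end{equation}
If $\Phi_t$ is the stochastic flow, then $\mu_t=\bE[\mu_0(\Phi_t^{-1})\det\nabla\Phi_t^{-1}]$. The noise is additive, so all derivatives of $\Phi_t^{\pm1}$ have deterministic bounds, and $|\Phi_t^{\pm1}(0)|\le C(1+\sup_s|W_s|)$. Hence $\mu_t$ is positive and bounded in the Schwartz space, $\log\mu_t$ grows at most quadratically, and $|\nabla\mu_t|^2/\mu_t$ decays rapidly. These qualitative facts justify the computations below. Set
$$\Lambda(t):=\int\mu_t\log\jp z\,\dif z\ge\log\sqrt2,\qquad\cE:=\int_0^T\!\!\int|h|^2\mu\,\dif z\,\dif t.$$

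\begin{theorem}\label{forward}
If $\gamma\ge\beta$ and $(\gamma,q)$ is admissible, then, uniformly in $h$ and $\mu_0$,
$$\Big(\int_0^T\|\mu_t\|_{(\gamma)}^{q'}\,\dif t\Big)^{1/q'}\lesssim\big(\Lambda(0)+\cE\big)^{1/2}.$$
\end{theorem}

\begin{proof}
By \eqref{mono} we may assume $\gamma>\beta$. Put
$$H(t):=\int\mu_t\log\mu_t,\qquad\mathcal I(t):=\int\frac{|\nabla_v\mu_t|^2}{\mu_t},\qquad\Theta:=1+\cE+\sup_{t\le T}\Lambda(t).$$
By \eqref{FP},
$$H'=-\mathcal I-\int\mu\,\dv b+\int h\cdot\nabla_v\mu\le-\tfrac12\mathcal I+c_b+\tfrac12\int|h|^2\mu.$$
The relative entropy of $\mu_t$ with respect to the probability density $c\rho_{4d+1}$ is nonnegative, so $H\ge-C\Theta$. Thus, for $s\le t$,
\begin{equation}\label{ent}
H(t)\le H(s)+C\Theta,\qquad\int_s^t\mathcal I\lesssim\Theta+H(s)_+.
\end{equation}
Apply Proposition \ref{key} with $J=\nabla_v\mu-h\mu$. By the Cauchy--Schwarz inequality, $g^2\lesssim\mathcal I+\int|h|^2\mu$. We use the proposition with an exponent $q_1<q$ for which $(\gamma,q_1)$ is still admissible, and then apply H\"older's inequality in time. With $\epsilon_1:=1/q_1-1/q>0$, this gives
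\begin{equation}\label{dyad}
\Big(\int_{t/2}^t\|\mu_s\|_{(\gamma)}^{q'}\,\dif s\Big)^{1/q'}\lesssim t^{\epsilon_1}\big(\Theta+H(t/2)_+\big)^{1/2}.
\end{equation}

We next bound the entropy independently of $H(0)$. Define $r>1$ by $4d(1-1/r)=\gamma$. Jensen's inequality and \eqref{bern} give
$$(r-1)H(s)-\tfrac{r\gamma}3\Lambda(s)=\int\mu_s\log\big(\mu_s^{r-1}\rho_{\gamma/3}^r\big)\le r\log\|\rho_{\gamma/3}\mu_s\|_r\le r\log\big(C\|\mu_s\|_{(\gamma)}\big).$$
By \eqref{dyad} there is $s\in[t/2,t]$ with $\|\mu_s\|_{(\gamma)}\lesssim t^{-1}(\Theta+H(t/2)_+)^{1/2}$. Together with \eqref{ent} this yields
\begin{align*}
H(t)_+&\le C\Theta+C\log(2T/t)+C\log\big(\Theta+H(t/2)_+\big)\\
&\le\tfrac12H(t/2)_++C\big(\Theta+\log(2T/t)\big).
\end{align*}
Since $H$ is bounded on $[0,T]$, iteration gives $H(t)_+\lesssim\Theta+\log(2T/t)$. Insert this in \eqref{dyad} and sum over $t=2^{-l}T$, $l\ge0$, to get
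\begin{equation}\label{Theta}
\Big(\int_0^T\|\mu_t\|_{(\gamma)}^{q'}\,\dif t\Big)^{1/q'}\lesssim\Theta^{1/2}.
\end{equation}

It remains to bound $\Theta$. For $\psi:=\log\jp z$, both $\sL\psi$ and $\nabla_v\psi$ are bounded. Also $\rho_{-\beta/3}\,b\cdot\nabla_v\psi=\rho_{1-\beta/3}\,b\cdot v/\jp z$, so \eqref{prod} gives
\begin{equation}\label{bpsi}
\|b\cdot\nabla_v\psi\|_{\mL^q_T\bC^{-\beta}(\rho_{-\beta/3})}\lesssim c_b.
\end{equation}
Testing \eqref{FP} against $\psi$ and using \eqref{dual}, \eqref{mono} and \eqref{Theta}, we find
$$\Lambda(t)-\Lambda(0)=\int_0^t\!\!\int\big(\sL\psi+(b+h)\cdot\nabla_v\psi\big)\mu\lesssim\Theta^{1/2}.$$
Hence $\Theta\le1+\cE+\Lambda(0)+C\Theta^{1/2}$, which gives $\Theta\lesssim\Lambda(0)+\cE$. The theorem follows from \eqref{Theta}.
\end{proof}

\subsection{The backward equation up to the critical line}

For $b\in\sC$ and $f\in C_c^\infty([0,T]\times\mR^{2d})$, let $u(t,z):=\bE\int_t^Tf(s,Z^{t,z}_s)\,\dif s$, where $Z^{t,z}$ solves \eqref{sde} from $z$ at time $t$. Then $u\in\sC$, $|u|\le T\|f\|_\infty$, and
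\begin{equation}\label{back}
\partial_tu+\sL u+b\cdot\nabla_vu+f=0,\qquad u(T)=0.
\end{equation}

\begin{theorem}\label{backward}
Let $\beta\in(0,1)$ and $q<\infty$ with $2/q\le1-\beta$. Suppose that
$$1+\|b(t)\|_{\bC^{-\beta}(\rho_1)}+\|\dv b(t)\|_\infty\le K(t),\qquad K\in L^q(0,T).$$
Then for $\chi\in C_c^\infty(\mR^{2d})$ and $r\in[2,\infty)$ we have $\int_0^T\|\chi u(t)\|_*^r\,\dif t\le C$, where $C$ depends on $b$ only through the function $K$.
\end{theorem}

\begin{proof}
For $\lambda>0$ consider the operator
$$\mathcal K_\lambda y(t):=\int_t^T\e^{-\lambda(s-t)}(s-t)^{-(1+\beta)/2}K(s)y(s)\,\dif s.$$
We have $(1+\beta)/2\le1-1/q$ and $1/r+1/q<1$. Apply the Hardy--Littlewood--Sobolev inequality to the part where $K>N$, and Young's inequality to the rest. This gives
$$\|\mathcal K_\lambda\|_{L^r\to L^r}\lesssim\|K\one_{\{K>N\}}\|_{L^q}+N\lambda^{-(1-\beta)/2}.$$
So this norm tends to $0$ as $\lambda\to\infty$.

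Let $B_R$ contain the support of $\chi$. Choose $\eta_k\in C_c^\infty(B_{R+1};[0,1])$, $k\ge0$, with $\eta_0=1$ on $B_R$, $\eta_{k+1}=1$ near the support of $\eta_k$, and $\|\eta_k\|_{C^2_b}\lesssim4^k$. Let $c:=\tilde\chi b$, where $\tilde\chi\in C_c^\infty$ equals $1$ on $B_{R+1}$. By \eqref{prod},
$$\|c(t)\|_{\bC^{-\beta}}+\|\dv c(t)\|_{\bC^{-\beta}}\lesssim K(t).$$
The functions $u_k:=\e^{-\lambda(T-t)}\eta_ku$ solve $(\partial_t+\sL-\lambda)u_k+c\cdot\nabla_vu_k+G_k=0$, where
$$G_k=\e^{-\lambda(T-t)}\eta_kf-2\nabla_v\eta_k\cdot\nabla_vu_{k+1}-(\sL\eta_k+c\cdot\nabla_v\eta_k)u_{k+1}.$$
Fix $\sigma$ with $\max\{\beta,1-\beta\}<\sigma<1$. We use \eqref{prod}, the inequality $\|w\|_{\bC^\sigma}\lesssim\|w\|_\infty^{1-\sigma}\|w\|_*^\sigma$ and the bound on $|u|$ to get
$$\|G_k\|_{\bC^{-\beta}}\le C4^kK\big(1+\|u_{k+1}\|_{\bC^\sigma}\big)\le K\big(C_1^{k+1}+\|u_{k+1}\|_*\big).$$
Here $C_1\ge4$ does not depend on $k$, $\lambda$ or $b$.

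Let $y_k$ be the $L^r(0,T)$-norm of $\|u_k(\cdot)\|_*$. Duhamel's formula, \eqref{drift} and \eqref{semi} give
$$y_k\le C\|\mathcal K_\lambda\|_{L^r\to L^r}\big(y_k+y_{k+1}+C_1^{k+1}\big).$$
For $\lambda$ large it follows that $y_k\le(2C_1)^{-1}(y_{k+1}+C_1^{k+1})$. Since $u\in\sC$, we know that $y_k=O(4^k)$. Iteration therefore gives $y_0\le1$. Multiplication by $\chi$ is bounded for $\|\cdot\|_*$, and the theorem follows.
\end{proof}

\section{Solvability of the kinetic SDE}\label{sec4}

\subsection{Krylov's estimate}

\begin{proposition}\label{krylov}
Assume \eqref{E} and let $b\in\sC$. The solution of \eqref{sde} satisfies all estimates of Theorem \ref{main2}. The constants depend on $b$ only through an upper bound for $\|b\|_{\mL^q_T\bC^\alpha(\rho_\kappa)}+\|\dv b\|_{L^\infty}$, and $C_{p,\nu,z_0}$ is locally bounded in $z_0$.
\end{proposition}

\begin{proof}
Replacing $q$ by $\bar q$, we may assume $\bar q=q<\infty$. Put $\gamma:=-\bar\alpha$. Since $\kappa\le1-\beta/3$, the quantity $c_b$ in \eqref{cb} is controlled.

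\emph{Proof of \eqref{es1}.} Let $f\in\sC$ with $a:=\|f\|_{\mL^q_T\bC^{-\gamma}(\rho_{-\gamma/3})}<\infty$. The function
$$\varphi(t,z):=\log\bE\exp\int_t^Tf(s,Z_s^{t,z})\,\dif s$$
belongs to $\sC$. By the Feynman--Kac formula,
$$\partial_t\varphi+\sL\varphi+b\cdot\nabla_v\varphi+|\nabla_v\varphi|^2+f=0,\qquad\varphi(T)=0.$$
Take $h:=2\nabla_v\varphi$ in \eqref{FP} and test against $\varphi$. By \eqref{dual} and Theorem \ref{forward},
$$\int\varphi(0)\mu_0=\int_0^T\!\!\int f\mu-\frac\cE4\le Ca\big(\Lambda(0)+\cE\big)^{1/2}-\frac\cE4\le Ca\Lambda(0)^{1/2}+C^2a^2.$$
Letting $\mu_0$ concentrate at $z_0$, we obtain
$$\log\bE\exp A^f_T\le Ca\sqrt{\Lambda_0}+C^2a^2.$$
This holds for all real multiples of $f$. Hence $A^f_T$ has Gaussian tails, and
$$\|A^f_T\|_{L^p(\Omega)}\lesssim(\sqrt p+\sqrt{\Lambda_0})\,a.$$
Apply this bound to $f\one_{[s,t]}$, with an exponent $q_1<q$ such that $(\gamma,q_1)$ is admissible. With $3\theta:=1/q_1-1/q$, we get
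$$\|A^f_t-A^f_s\|_{L^p(\Omega)}\lesssim(\sqrt p+\sqrt{\Lambda_0})\,|t-s|^{3\theta}a.$$
Kolmogorov's dyadic chaining gives \eqref{es1}, with a constant that is uniform in $p\ge1/\theta$. Smaller $p$ follow by H\"older's inequality.

\emph{Proof of \eqref{es3}.} Apply It\^o's formula to $\psi=\log\jp z$. Since $\sL\psi$ and $\nabla_v\psi$ are bounded, \eqref{bpsi} and \eqref{es1} with $\bar\alpha=\alpha$ give
\begin{equation}\label{psi}
\Big\|\sup_{t\le T}|\psi(Z_t)-\psi(z_0)|\Big\|_{L^p(\Omega)}\lesssim\sqrt p+\sqrt{\Lambda_0},\qquad p\ge1.
\end{equation}
By Markov's inequality with $p=y^2$, the supremum exceeds $C(y+\sqrt{\Lambda_0})$ with probability at most $\e^{-y^2}$, for $y\ge1$. This proves \eqref{es3}.

Suppose now that $\eps:=1-\beta/3-\kappa>0$. Then \eqref{bpsi} and \eqref{psi} also hold for $\psi=\jp z^\eps$, with constants involving $\|b\|_{\mL^q_T\bC^\alpha(\rho_\kappa)}$. So the ratio $\jp{Z_t}^\eps/\jp{z_0}^\eps$ leaves $[\frac12,2]$ with probability at most $C\sqrt{\Lambda_0}\,\e^{-\eps\Lambda_0}$. On this event use the Cauchy--Schwarz inequality and \eqref{es3} with $2\nu$. We get
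$$\bE\sup_t\rho_\nu(Z_t)\lesssim\rho_\nu(z_0)\big(1+\Lambda_0^{1/4}\e^{C\sqrt{\Lambda_0}-\eps\Lambda_0/2}\big)\lesssim\rho_\nu(z_0).$$

\emph{Proof of \eqref{es2}.} Fix $\chi\in C_c^\infty(\mR^{2d};[0,1])$ equal to $1$ for $|x|,|v|\le1$, and put
\begin{equation}\label{chi}
\chi_R(x,v):=\chi(R^{-3}x,R^{-1}v).
\end{equation}
Let $R=2^l$, $l\ge1$. On the event $\{R/2<\sup_t\jp{Z_t}\le R\}$ we have $A^f=A^{\chi_Rf}$. By \eqref{prod},
$$\|\chi_Rf\|_{\bC^{-\gamma}(\rho_{-\gamma/3})}\lesssim R^{|\nu|+1}\|f\|_{\bC^{-\gamma}(\rho_\nu)}.$$
By \eqref{es3}, the probability of this event decays faster than any power of $R$. Apply the Cauchy--Schwarz inequality and \eqref{es1}, and sum over $l$.
\end{proof}

\subsection{Existence of solutions}\label{sec42}

\begin{lemma}\label{compact}
Assume \eqref{E} and let $b\in\sB(\alpha,q,\kappa)$. Let $b_n\in\sC$ be bounded in $\mL^q_T\bC^\alpha(\rho_\kappa)$, with $\dv b_n$ uniformly bounded. Suppose that $b_n\to b$ in $\mL^r_T\bC^{-\gamma}(\rho_2)$ for all $\gamma\in(\beta,1)$ and all finite $r\le q$. Let $Z^n$ solve \eqref{sde} with drift $b_n$ from $z_n$, where $z_n\to z_0$. Then a subsequence of $Z^n$ converges in law to a Krylov solution satisfying the estimates of Theorem \ref{main2}.
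\end{lemma}

\begin{proof}
By \eqref{es2} with $f=b_n$, the laws of $(Z^n,W)$ are tight. By Skorokhod's theorem we may assume that, along a subsequence, $(Z^n,W^n)\to(Z,W)$ uniformly and almost surely. The increments of $W$ are independent of the past of $(Z,W)$, because this property passes to the limit. Also $X_t=x_0+\int_0^tV_s\,\dif s$. Fatou's lemma gives the estimates of Theorem \ref{main2}, and \eqref{es2} implies \eqref{K}.

Fix an admissible pair $(\gamma,r)$ with $\gamma>\beta$ and $r\le q$. For a vector field $f\in\sC$, apply \eqref{es2} to $b_n-f$ along $Z^n$ and let $n\to\infty$. We get
\begin{equation}\label{ident}
\Big\|\sup_{t\le T}\big|V_t-v_0-\sqrt2W_t-A^f_t\big|\Big\|_{L^2(\Omega)}\lesssim\|b-f\|_{\mL^r_T\bC^{-\gamma}(\rho_2)}.
\end{equation}
Truncation in time and space, as in \eqref{bn} below, and Fatou's lemma extend \eqref{ident} to $f=b*\Gamma_m$. The right side then tends to $0$ as $m\to\infty$. Thus $Z$ is a weak solution.
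\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K(t):=1+\|b(t)\|_{\bC^\alpha(\rho_\kappa)}$. With $\chi_R$ from \eqref{chi}, define
\begin{equation}\label{bn}
b_n:=\one_{\{K(t)\le n\}}\,\chi_{R_n}\,(b*\Gamma_n)\in\sC.
\end{equation}
On $\{K\le n\}$ we have $|\nabla_v\chi_R\cdot(b*\Gamma_n)|\le C_nR^{\kappa-1}$. Since $\kappa<1$, we can choose $R_n\ge n$ so large that $\|\dv b_n\|_{L^\infty}\le\|\dv b\|_{L^\infty}+1$. By \eqref{prod}, $\|b_n(t)\|_{\bC^\alpha(\rho_\kappa)}\lesssim K(t)$. For $\gamma\in(\beta,1)$ and almost every $t$, $b_n(t)\to b(t)$ in $\bC^{-\gamma}(\rho_2)$. By dominated convergence, Lemma \ref{compact} applies with $z_n=z_0$.
\end{proof}

\subsection{Uniqueness up to the critical line}

Assume \eqref{U} and let $Z$ be a Krylov solution. Estimate \eqref{K} remains true when $\bar\alpha$ and $\bar q$ are increased, so we may assume $\bar\alpha=-\bar\gamma$ with $\bar\gamma\in(\beta,1)$. If $q=\infty$, we replace it by a finite exponent that exceeds $\bar q$ and satisfies \eqref{U}. Fix
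$$\gamma\in(\beta,\bar\gamma),\qquad r\in(\bar q\vee2,\,q).$$
For a path $Y$ and $t_i=i2^{-m}T$, put $Q_m(Y):=\big(\sum_i|Y_{t_{i+1}}-Y_{t_i}|^2\big)^{1/2}$.

\begin{lemma}\label{quad}
For $f\in\sC_R$,
\begin{equation}\label{Qm}
\Big\|\sup_{t\le T}|A^f_t|\Big\|_{L^2(\Omega)}\le\sum_{m\ge0}\|Q_m(A^f)\|_{L^2(\Omega)}\le C_R\|f\|_{\mL^r_T\bC^{-\gamma}}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from the dyadic expansion of $t$. For the second, assume $\|f\|_{\mL^r_T\bC^{-\gamma}}=1$. Write $f=\sum_jf_j$, where $f_j=\chi\cR_jf$ and $\chi\in C_c^\infty$ equals $1$ on $B_R$. Multiply $f_j$ by independent random signs on the intervals $[t_i,t_{i+1})$, apply \eqref{K}, and average the square over the signs. This gives
$$\|Q_m(A^{f_j})\|_{L^2(\Omega)}\lesssim\|f_j\|_{\mL^{\bar q}_T\bC^{-\bar\gamma}}\lesssim2^{-j(\bar\gamma-\gamma)}.$$
On the other hand, $Q_m(A^{f_j})\lesssim2^{-m/2}\|f_j\|_{\mL^2_TL^\infty}\lesssim2^{j\gamma-m/2}$. The minimum of the two bounds is summable over $j$ and $m$.
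\end{proof}

Any $f\in\mL^q_T\bC^{-\beta}$ with bounded support is a limit in $\mL^r_T\bC^{-\gamma}$ of elements of some $\sC_R$. So Lemma \ref{quad} defines a continuous adapted process $A^f$ for such $f$, and \eqref{Qm} still holds.

\begin{lemma}\label{ito}
Let $\varphi$ be Lipschitz in time, with $\varphi,\partial_t\varphi\in\sC_{R_0}$ for some $R_0$. Almost surely, for all $t\le T$,
$$\varphi(t,Z_t)=\varphi(0,z_0)+A_t^{(\partial_t+\sL)\varphi}+A_t^{b\cdot\nabla_v\varphi}+\sqrt2\int_0^t\nabla_v\varphi(s,Z_s)\cdot\dif W_s.$$
\end{lemma}

\begin{proof}
It suffices to prove the identity for a fixed $t\in2^{-m_0}T\mathbb N$ on the event $\Omega_R:=\{\sup_s|Z_s|<R\}$, where $R>R_0$. Let $\chi\in C_c^\infty$ equal $1$ on $B_R$. Since $\chi(b*\Gamma_n)\to\chi b$ in $\mL^r_T\bC^{-\gamma}$, Definition \ref{def:weak} gives
$$V=v_0+A^{\chi b}+\sqrt2W\qquad\text{on }\Omega_R.$$
Put $Y_s:=\nabla_v\varphi(s,Z_s)$ and
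$$\Sigma_m(f):=\sum_{t_i<t}Y_{t_i}\cdot(A^f_{t_{i+1}}-A^f_{t_i}),\qquad m\ge m_0.$$
By \eqref{Qm}, $Q_m(A^{\chi b})\to0$ in $L^2(\Omega)$. Taylor's formula along the dyadic partitions, as in \cite{Fo}, therefore gives the asserted identity on $\Omega_R$, with $A_t^{b\cdot\nabla_v\varphi}$ replaced by the limit in probability of $\Sigma_m(\chi b)$.

We identify this limit. Since $\nabla_v\varphi$ is Lipschitz, $\sup_m\|\one_{\Omega_R}Q_m(Y)\|_{L^2(\Omega)}<\infty$. Moreover,
$$|\Sigma_{m+1}(f)-\Sigma_m(f)|\le Q_{m+1}(Y)\,Q_{m+1}(A^f).$$
For $f$ supported in a fixed ball, \eqref{Qm} then yields
$$\sup_{m\ge m_0}\bE\big[\one_{\Omega_R}|\Sigma_m(f)|\big]\lesssim\|f\|_{\mL^r_T\bC^{-\gamma}}.$$
The variable $A_t^{f\cdot\nabla_v\varphi}$ obeys the same bound, by \eqref{prod}. For $f\in\sC$ it is the $L^1$-limit of $\Sigma_m(f)$. By approximation, this remains true on $\Omega_R$ for $f=\chi b$.
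\end{proof}

\begin{theorem}\label{unique}
Assume \eqref{U} and let $b\in\sB(\alpha,q,\kappa)$. Any two Krylov solutions from $z_0$ have the same law.
\end{theorem}

\begin{proof}
Let $f\in C_c^\infty([0,T]\times\mR^{2d})$, and let $u_n$ solve \eqref{back} with the drift $b_n$ from \eqref{bn}. We claim that for every Krylov solution, every $s<T$ and every bounded $\mathscr F_s$-measurable $\xi$,
\begin{equation}\label{markov}
\bE\Big[\xi\int_s^Tf(t,Z_t)\,\dif t\Big]=\lim_{n\to\infty}\bE\big[\xi\,u_n(s,Z_s)\big].
\end{equation}

Take $\chi,\tilde\chi\in C_c^\infty$ with $\chi=1$ on $B_{R+1}$ and $\tilde\chi=1$ near the support of $\chi$. Both $\tilde\chi(b-b_n)$ and its $v$-divergence tend to $0$ in $\mL^q_T\bC^{-\gamma}$. Define $r_1\in(2,\infty)$ by $1/r_1=1/r-1/q$. By Theorem \ref{backward}, $\|\chi u_n(\cdot)\|_*$ is bounded in $L^{r_1}(0,T)$. So \eqref{drift}, with $\gamma$ in place of $\beta$, shows that
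$$e_n:=(b-b_n)\cdot\nabla_v(\chi u_n)\to0\quad\text{in }\mL^r_T\bC^{-\gamma}.$$
By \eqref{Qm}, $\sup_t|A^{e_n}_t|\to0$ in $L^2(\Omega)$.

Let $\tau_R$ be the exit time of $Z$ from $B_R$, and put $\sigma:=\tau_R\wedge T$. Lemma \ref{ito} with $\varphi=\chi u_n$ gives
$$\lim_{n\to\infty}\bE\Big[\xi\one_{\{\tau_R>s\}}\Big(u_n(\sigma,Z_\sigma)-u_n(s,Z_s)+\int_s^\sigma f(t,Z_t)\,\dif t\Big)\Big]=0.$$
We have $u_n(T)=0$ and $|u_n|\le T\|f\|_\infty$. Also $\bP(\tau_R\le T)\to0$ as $R\to\infty$, because $Z$ is continuous. This proves \eqref{markov}.

The functions $u_n$ do not depend on the solution. Let $s_1<\dots<s_k=s<t$. By \eqref{markov} and the continuity of paths, the law of $(Z_{s_1},\dots,Z_{s_k})$ determines that of $(Z_{s_1},\dots,Z_{s_k},Z_t)$. Induction, starting from $s_1=0$, shows that all finite-dimensional distributions are determined.
\end{proof}

\section{Counterexamples}\label{sec5}

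All drifts in this section satisfy $\dv b=0$. In Sections \ref{sec51}--\ref{sec53} we assume $\beta\in(0,1)$. We use two simple facts. On a time interval where $b$ is bounded and uniformly Lipschitz in $z$, a weak solution solves \eqref{sde} in the usual sense. Also, for $\Psi\in C_c^\infty(\mR^d)$ the field
\begin{equation}\label{curl}
B:=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)
\end{equation}
is divergence free, and it equals $\pm e_1$ on open sets where $\Psi(v)=\pm v_2$.

\subsection{Explosion above the growth threshold}\label{sec51}

\begin{proposition}\label{ex1}
If $\kappa>1-\beta/3$, there is $b\in\sB(-\beta,\infty,\kappa)$ for which \eqref{sde} has no weak solution from $(0,2e_1)$.
\end{proposition}

\begin{proof}
Let $t_1=0$ and $t_{n+1}=t_n+cn^{-2}$, with $c>0$ so small that $t_\infty:=\lim t_n\le T$. Put $I_n:=[t_n,t_{n+1})$ and $F_n:=2^n/|I_n|$. Define $a(t)$ by $a(0)=0$, $a'(0)=2$ and $a''=F_n$ on $I_n$. Then $a'(t_n)=2^n$.

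Let $\eps_n:=1/(20n^2)$. Choose $\Psi_n\in C^\infty(\mR)$ with $\Psi_n(y+1)=\Psi_n(y)+1$ and
$$0\le\Psi_n\le2\text{ on }[0,1],\quad\Psi_n(0)=1,\quad\Psi_n=0\text{ on }[\eps_n,1-\eps_n],\quad|\Psi_n'|\lesssim n^2.$$
Take $B$ as in \eqref{curl}, vanishing near $0$ and equal to $e_1$ within distance $\frac12$ of the segment $[e_1,2e_1]$. For phases $\theta_n$ chosen below, set
$$b(t,x,v):=F_n\Big(1-\Psi_n'\big(F_n(x_1-a(t))+\theta_n\big)\Big)B(2^{-n}v),\qquad t\in I_n,$$
and $b:=0$ for $t\ge t_\infty$.

The scalar factor is the $x_1$-derivative of a function bounded by $2$, since $y-\Psi_n(y)$ is periodic. The $C^1_b$-norm of $\rho_\kappa(z)B(2^{-n}v)$ is $O(2^{-n\kappa})$. By \eqref{prod} and \eqref{osc},
$$\|b(t)\|_{\bC^{-\beta}(\rho_\kappa)}\lesssim(n^42^n)^{1-\beta/3}2^{-n\kappa}\lesssim1,\qquad t\in I_n.$$

On $[0,t_\infty)$ any weak solution coincides with the unique classical one. For $t\in I_n$ put
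$$w_t:=V_t-a'(t)e_1,\qquad y_t:=F_n(X^{(1)}_t-a(t))+\theta_n-N_n,$$
where the integer $N_n$ is such that $y_{t_n}\in[0,1)$. Call $n$ \emph{bad} if $y_{t_n}\notin[\eps_n,1-\eps_n]$. The law of $Z_{t_n}$ depends only on the earlier phases. By averaging over $\theta_n\in[0,1]$, we can choose the phases successively so that $\bP(n\text{ is bad})\le2\eps_n$.

Let $E_t:=\frac12|w_t|^2+\Psi_n(y_t)$ for $t\in I_n$. Let $\sigma$ be the first time at which either $E_t\ge\frac12$, or $t=t_n$ with $n$ bad. Put $\sigma=t_\infty$ if there is no such time. Before $\sigma$, $y_t$ stays in $(0,1)$, because $\Psi_n(0),\Psi_n(1)\ge1$. Hence $|w_t|<1$ and $B(2^{-n}V_t)=e_1$. Thus on $I_n$, before $\sigma$,
$$\dif y=F_nw^{(1)}\dif t,\qquad\dif w=-F_n\Psi_n'(y)e_1\,\dif t+\sqrt2\,\dif W,\qquad\dif E=d\,\dif t+\sqrt2\,w\cdot\dif W.$$
At a time $t_n$ that is not bad, $E$ does not jump upwards. So, as long as no bad time has occurred and $t\le\sigma$,
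$$E_t\le d\,t_\infty+M_t,\qquad M_t:=\sqrt2\int_0^{t\wedge\sigma}w\cdot\dif W,\qquad\bE M_{t_\infty}^2\le2t_\infty.$$
For small $c$, Doob's inequality gives $\bP(\sigma<t_\infty)\le\sum_n2\eps_n+\frac14<\frac12$. On $\{\sigma=t_\infty\}$ we have $|V_{t_n}|\ge2^n-1$ for all $n$. This is impossible for a continuous process on $[0,T]$.
\end{proof}

\subsection{Non-existence at the integrability threshold}\label{sec52}

\begin{proposition}\label{ex2}
If $1/q\ge1-2\beta/3$, there is $b\in\sB(-\beta,q,0)$, independent of $v$, for which \eqref{sde} has no weak solution from the origin.
\end{proposition}

\begin{proof}
It suffices to treat $1/q=1-2\beta/3$. Let $t_1:=T\wedge\frac12$, $t_{k+1}:=t_k^3$, and
$$I_k:=[t_{k+1},t_k),\qquad\ell_k:=k^{3/2}t_k^2,\qquad h_k:=\frac{\ell_k}{kt_k}=\sqrt k\,t_k.$$
Choose $\Phi,\Psi\in C_b^\infty(\mR)$ with $\Psi\ge0$, and with $\Phi(y)=y$ and $\Psi(y)=y^2$ for $|y|\le1$. Set
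$$b(t,x):=\frac1{kt_k}\big(\Phi'(x_2/\ell_k),\,-\Psi'(x_2/\ell_k),\,0,\dots,0\big),\qquad t\in I_k,$$
and $b:=0$ at all other times. By \eqref{osc},
$$\|b(t)\|_{\bC^{-\beta}}\lesssim(kt_k)^{-1}\ell_k^{\beta/3}=k^{-1+\beta/2}\,t_k^{-1/q},\qquad t\in I_k.$$
Since $q(1-\beta/2)>1$, we have $b\in\mL^q_T\bC^{-\beta}$.

Suppose that $Z$ is a weak solution from the origin. We first show that the second component of $b$ confines $X^{(2)}$. For $t\in I_k$ put
$$E_t:=\tfrac12|V_t^{(2)}|^2+h_k\Psi(X_t^{(2)}/\ell_k),\qquad M_t:=\sqrt2\int_0^tV^{(2)}\dif W^{(2)}.$$
Then $E_t\to0$ as $t\downarrow0$, and $\dif E=\dif t+\dif M$ on each $I_k$. Let $\sigma:=\inf\{t:|V_t|\ge1\}$, which is positive. If $t_{j+1}\le\sigma$, then $|X_{t_{j+1}}|\le t_j^3\le t_j\ell_j$. So the jump of $E$ at $t_{j+1}$ is at most $h_jt_j^2$. For all $k$ beyond a deterministic index, it follows that
$$E_t\le t_k+\sum_{j\ge k}h_jt_j^2+M_t\le\tfrac12h_k+M_t,\qquad0<t<t_k\wedge\sigma.$$
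Let $\sigma_k:=\inf\{t>0:E_t\ge h_k\}$. The quadratic variation of $M$ at time $t_k\wedge\sigma_k$ is at most $4h_kt_k$. The exponential martingale inequality gives
$$\bP(\sigma_k<t_k\wedge\sigma)\le\exp\Big(-\frac{(h_k/2)^2}{8h_kt_k}\Big)=\e^{-\sqrt k/32}.$$

By the Borel--Cantelli lemma, almost surely $E<h_k$ on $I_k$ for all large $k$. For such $k$, the process $X^{(2)}$ starts the interval $I_k$ inside $(-\ell_k,\ell_k)$ and cannot reach $\pm\ell_k$. Hence $\Phi'(X^{(2)}/\ell_k)=1$ on $I_k$, and
$$V^{(1)}_{t_k}-V^{(1)}_{t_{k+1}}=\frac{1-t_k^2}k+\sqrt2\big(W^{(1)}_{t_k}-W^{(1)}_{t_{k+1}}\big).$$
Since $\sum_k1/k=\infty$, this contradicts the continuity of $V$ at $0$.
\end{proof}

\subsection{Non-uniqueness beyond the critical line}\label{sec53}

The next example is a divergence-free version of the Peano-type examples in \cite[Section 1.3]{GG}.

\begin{proposition}\label{ex3}
If $(1-\beta)/2<1/q<1-2\beta/3$, there is $b\in\sB(-\beta,q,0)$ for which \eqref{sde} has two Krylov solutions from the origin with different laws.
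\end{proposition}

\begin{proof}
Choose $\vartheta\in(0,\frac12)$ with $1-\vartheta(1+\beta)<1/q$. Take $B$ as in \eqref{curl}, equal to $\pm e_1$ within distance $\frac12$ of $\pm e_1$. Set
$$b(t,v):=\vartheta\,t^{\vartheta-1}B(t^{-\vartheta}v).$$
By \eqref{osc}, $\|b(t)\|_{\bC^{-\beta}}\lesssim t^{\vartheta(1+\beta)-1}$, which is in $L^q(0,T)$.

Let $Z^{n,\pm}$ solve \eqref{sde} with drift $b\one_{\{t\ge1/n\}}$ from $(0,\pm n^{-\vartheta}e_1)$. By Lemma \ref{compact}, subsequences converge in law to Krylov solutions $Z^\pm$ from the origin. Since $\vartheta<\frac12$, there is $t_0\in(0,T]$ such that the event
$$\big\{\sqrt2|W_t|\le\tfrac12t^\vartheta\text{ for all }t\le t_0\big\}$$
has probability at least $\frac34$. On this event, $V_t^{n,\pm}=\pm t^\vartheta e_1+\sqrt2W_t$ for $1/n\le t\le t_0$. Passing to the limit, we get $\bP(\pm e_1\cdot V^\pm_{t_0}\ge\frac12t_0^\vartheta)\ge\frac34$. So the two laws differ.
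\end{proof}

\subsection{The endpoint regularity}

\begin{proposition}\label{ex4}
There is $b\in\sB(-1,\infty,0)$ for which \eqref{sde} has no weak solution from the origin.
\end{proposition}

\begin{proof}
Let $F(y):=\sum_{j\ge1}2^{-j}\cos(2^jy)$ and $b:=F''(v_2)e_1\in\bC^{-1}$. Then $b*\Gamma_n=F_n''(v_2)e_1$, where the $F_n$ are mollifications of $F$. A weak solution would satisfy $V^{(2)}=\sqrt2W^{(2)}$. By It\^o's formula,
$$\int_0^TF_n''(V_t^{(2)})\,\dif t=F_n(V_T^{(2)})-F_n(0)-\sqrt2\int_0^TF_n'(V^{(2)}_t)\,\dif W_t^{(2)}.$$
The $F_n$ are uniformly bounded. The stochastic integral has second moment at least $c\int_0^{2\pi}|F_n'|^2$. This tends to infinity, because $F'\notin L^2(0,2\pi)$. So the limit in Definition \ref{def:weak} does not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{main2} gives existence under \eqref{E}. Condition \eqref{U} implies \eqref{E}, and Theorem \ref{unique} gives uniqueness under \eqref{U}.

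For necessity, note that $\sB(\alpha,q,\kappa)$ grows when $\alpha$ or $q$ decreases and when $\kappa$ increases. If one of the three conditions in \eqref{E} fails, then Proposition \ref{ex4}, \ref{ex2} or \ref{ex1} gives a drift and a starting point with no weak solution. If \eqref{E} holds and \eqref{U} fails, Proposition \ref{ex3} gives two Krylov solutions with different laws.
\end{proof}

\subsection{Weak solutions without Krylov's estimate}

The last construction is an iteration of convex integration type. A different obstruction to uniqueness for mollified solutions, in the rough regime, is due to Kremp and Perkowski \cite{KP}.

Fix a Brownian motion $W$ with its augmented filtration. Let $\mathbb S$ be the Banach space of continuous adapted processes starting at $0$, with norm $\|Y\|_{\mathbb S}:=\|\sup_t|Y_t|\|_{L^2(\Omega)}$.

\begin{lemma}\label{corr}
Let $Y,E\in\mathbb S$ be real valued and let $\eps>0$. There is $a_0$ such that for all $a\ge a_0$ and $N\ge1$, some real valued $Y'\in\mathbb S$ satisfies
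$$\|Y'-Y\|_{\mathbb S}\le\frac4N,\qquad\Big\|\int_0^\cdot a\,\e^{\mathrm iNY'_s}\,\dif s-E\Big\|_{\mathbb S}\le\eps.$$
\end{lemma}

\begin{proof}
Truncating delayed difference quotients of $E$, we find an adapted step process $h$ on a deterministic partition, bounded by some $a_0>0$, with $\|\int_0^\cdot h-E\|_{\mathbb S}\le\eps/2$. Refine this partition. On a cell $[t_i,t_{i+1})$, let $y_\pm$ be a point nearest to $Y_{t_i}$ such that $Ny_\pm\equiv\pm\arccos(h/a)$ modulo $2\pi$. These points can be chosen $\mathscr F_{t_i}$-measurable.

Let $Y'$ equal $y_+$ on the first half of the cell and $y_-$ on the second half. Then the mean of $a\e^{\mathrm iNY'}$ over the cell is $h$. Make $Y'$ continuous, with $Y'_0=0$, by linear interpolation on a short initial part of each half cell. It remains adapted. The distance $|Y'-Y|$ is at most $\pi/N$ plus the largest oscillation of $Y$ over two adjacent cells. Both bounds hold once the mesh and the total interpolation time are small enough.
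\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $\eps\in(0,1)$. We construct $\mR^d$-valued processes $V^k\in\mathbb S$, starting with $V^0=0$, and complex vector fields
$$c_k(v):=a_k\big(\e^{\mathrm iN_kv_2},\dots,\e^{\mathrm iN_kv_d},\e^{\mathrm iN_kv_1}\big).$$
These fields are divergence free, and $\|c_k\|_{\bC^\alpha}\lesssim a_kN_k^\alpha$. Write
$$I_j(Y):=\int_0^\cdot c_j(Y_s)\,\dif s,\qquad E^k:=V^k-\sqrt2W-\sum_{j=1}^k\mathrm{Re}\,I_j(V^k).$$
At step $k$, apply Lemma \ref{corr} to component $l+1$ of $V^{k-1}$ and component $l$ of $E^{k-1}$, with indices modulo $d$. Choose $a_k$ first. Then choose $N_k$ so large that
$$\|I_k(V^k)-E^{k-1}\|_{\mathbb S}+\Big(1+T\sum_{j<k}\mathrm{Lip}(c_j)\Big)\|V^k-V^{k-1}\|_{\mathbb S}+\|c_k\|_{\bC^\alpha}\le\eps2^{-k}.$$

This inequality gives $\|E^k\|_{\mathbb S}\le\eps2^{-k}$ for $k\ge1$. It also shows that $V^k$ converges in $\mathbb S$ to some $V$ with $\|V\|_{\mathbb S}\le\eps$, and that
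$$\sum_{j\le k}\|I_j(V)-I_j(V^k)\|_{\mathbb S}\le\eps2^{-k}.$$
Therefore
$$\sum_k\|I_k(V)\|_{\mathbb S}<\infty,\qquad V=\sqrt2W+\sum_k\mathrm{Re}\,I_k(V).$$

Let $b:=\sum_k\mathrm{Re}\,c_k$, so that $\|b\|_{\bC^\alpha}\le\eps$ and $\dv b=0$. For each $n$, the series $b*\Gamma_n=\sum_k\mathrm{Re}(c_k*\Gamma_n)$ converges uniformly. Convolution with $\Gamma_n$ multiplies each component of $c_k$ by a constant of modulus at most $1$, which tends to $1$ as $n\to\infty$. By dominated convergence for series,
$$\int_0^\cdot(b*\Gamma_n)(V_s)\,\dif s\to V-\sqrt2W\qquad\text{in }\mathbb S.$$
Thus $(\int_0^\cdot V,V)$ is a weak solution from the origin, and $\|V\|_{\mathbb S}\le\eps$.

On the other hand, apply \eqref{ident} with $f=0$ to the Krylov solution $(\widetilde Z,\widetilde W)$ for the same drift. It gives $\|\widetilde V_T-\sqrt2\,\widetilde W_T\|_{L^2(\Omega)}\le C\eps$, with $C$ independent of $\eps$. For small $\eps$, the laws of $V_T$ and $\widetilde V_T$ differ.
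\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} F. Bouchut, Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.}, \textbf{81} (2002), 1135--1159.

\bibitem{CHZ} Z. Chen, Z. Hao and X. Zhang, Kinetic SDEs with subcritical distributional drifts. arXiv:2508.12234.

\bibitem{CHZ2} Z. Chen, Z. Hao and X. Zhang, Well-posedness for SDEs with logarithmical critical distributional drifts. arXiv:2609.02022.

\bibitem{CR} Z. Chen and C. Ren, Kinetic Fokker--Planck equations with drifts in a supercritical range. arXiv:2609.02385.

\bibitem{Fl} W. H. Fleming, Exit probabilities and optimal stochastic control. \emph{Appl. Math. Optim.}, \textbf{4} (1978), 329--346.

\bibitem{Fo} H. F\"ollmer, Calcul d'It\^o sans probabilit\'es. \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. \textbf{850} (1981), 143--150.

\bibitem{GG} L. Galeati and M. Gerencs\'er, Solution theory of fractional SDEs in complete subcritical regimes. arXiv:2207.03475.

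\bibitem{GP} L. Gr\"afner and N. Perkowski, Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift. arXiv:2407.09046.

\bibitem{HZ} Z. Hao and X. Zhang, SDEs with supercritical distributional drifts. arXiv:2312.11145.

\bibitem{HZZZ} Z. Hao, X. Zhang, R. Zhu and X. Zhu, Singular kinetic equations and applications. \emph{Ann. Probab.}, \textbf{52} (2024). arXiv:2108.05042.

\bibitem{IPRT} E. Issoglio, S. Pagliarani, F. Russo and D. Trevisani, Degenerate McKean--Vlasov equations with drift in anisotropic negative Besov spaces. arXiv:2401.09165.

\bibitem{JKY} J.-F. Jabir, D. Kinzebulatov and C. Yue, Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type drifts, and local blow-ups. arXiv:2610.17319.

\bibitem{KP} H. Kremp and N. Perkowski, Rough weak solutions for singular L\'evy SDEs. arXiv preprint (2023).

\bibitem{MP} S. Menozzi and S. Pagliarani, On heat kernel estimates for Brownian SDEs with distributional drift. arXiv:2605.18505.

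\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, \textbf{80} (1958), 931--954.

\end{thebibliography}

\end{document}
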